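\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\free}{\mathsf{F}}
\newcommand{\tiles}{\mathcal{H}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\Lk}{\operatorname{Lk}}
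\newcommand{\out}{\operatorname{Out}}

\begin{document}

\title[Regular maps and RAAG rigidity]{Regular maps and the rigidity of atomic right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bestvina, Kleiner and Sageev proved that a quasi-isometry between atomic right-angled Artin groups is close to a unique bijection preserving standard flats. We show that when the defining graph is a core, such as the pentagon, no lower bound on distances is needed: every Lipschitz injection of the group into itself is close to a unique flat-preserving map. For coarse embeddings the same holds for almost all atomic graphs of constant valence. For all atomic graphs we extend the theorem to sublinear bilipschitz equivalences, with an error term of optimal order. The results on embeddings do not hold for all atomic graphs: we construct two non-isomorphic atomic groups which embed quasi-isometrically in each other.
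\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
A finite simplicial graph $\Ga$ determines a {\em right-angled Artin group (RAAG)} $G=G(\Ga)$, generated by the vertices of $\Ga$ subject to the relations that adjacent vertices commute. We give $G$ the word metric $d$ and write $|x|=d(1,x)$. Objects attached to a second graph $\Ga'$ carry primes. A {\em standard flat} of dimension $k$ is a left coset of the subgroup generated by a clique with $k$ vertices; for $k=1$ it is a {\em standard geodesic}. A map $G\ra G'$ is {\em flat-preserving} if it takes each standard flat into a standard flat of the same dimension. A graph is {\em square-free} if it has no induced $4$-cycle.

Bestvina, Kleiner and Sageev called $\Ga$ {\em atomic} if it is connected, has girth at least $5$ and minimal valence at least $2$, and is not separated by the closed star of a vertex. Their main theorem \cite[Theorem 1.6]{BKS} says that an $(L,A)$-quasi-isometry between atomic RAAG's lies within a distance $D(L,A)$ of a unique flat-preserving bijection. In particular the two graphs are isomorphic. The later work closest to this paper is the following.

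$\bullet$ Huang \cite{Hua1} extended the theorem to quasi-isometries between all RAAG's with finite outer automorphism group. Quasi-isometry classifications beyond that class are given in \cite{Hua2,Mar}.

$\bullet$ Casals-Ruiz \cite{CR} proved an algebraic counterpart: two atomic RAAG's which embed in each other as subgroups are isomorphic.

$\bullet$ Bader, Bensaid and Petyt \cite{BBP1} treated quasi-isometric embeddings. For a class of RAAG's of equal dimension which includes the atomic ones, they showed that such maps coarsely preserve standard geodesics and induce embeddings of extension graphs. They also described all quasi-isometric embeddings $G\ra G$ when $\Ga$ is a cycle of length at least $5$. In \cite{BBP2} they built exotic embeddings between the groups of different cycles.

$\bullet$ Genevois \cite{Gen} showed that square-free RAAG's are ``polynomially hyperbolic'', and used this to obstruct geometric embeddings of $F_2\times F_2$ in them.

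Here we ask how little needs to be assumed about the map. Following \cite{BST}, a map is {\em $(L,M)$-regular} if it is $L$-Lipschitz and each fibre has at most $M$ points. Every Lipschitz injection is regular. So is every {\em coarse embedding}, that is, every Lipschitz map $\phi$ such that $d(\phi x,\phi y)\ra\infty$ uniformly as $d(x,y)\ra\infty$. A regular map may send arbitrarily distant points to the same point, so it does not in general take quasiflats to quasiflats, which is where \cite{BKS,Hua1,BBP1} begin.

\subsection{Statement of results}
Our arguments work in every dimension, so we widen the definition. For $n=2$ it agrees with the one above.

\begin{definition}\label{defatomic}
Let $n\geq2$. A finite graph $\Ga$ is {\em atomic of dimension $n$} if
\begin{enumerate}[(1)]
\item every maximal clique has $n$ vertices, and every clique with $n-1$ vertices lies in at least two maximal cliques;
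\item $\Ga$ is square-free;
\item $\Ga$ is connected and no closed vertex star separates it.
\end{enumerate}
\end{definition}

The first result is that regular maps preserve standard flats. The vertices of the {\em extension graph} $\Ga^e$ are the parallel classes of standard geodesics. The classes that occur in a standard flat form a clique of $\Ga^e$, called the {\em directions} of the flat.

\begin{theorem}\label{thmflats}
Suppose that $\Ga$ satisfies Condition (1) of Definition \ref{defatomic}, and that $\Ga'$ is square-free with no clique of more than $n$ vertices. Let $\phi:G\ra G'$ be $(L,M)$-regular. Then there are a graph homomorphism $\Phi:\Ga^e\ra\Ga'^e$ and a constant $D=D(L,M,\Ga')$ such that $\phi$ maps each standard flat with directions $\si$ into the $D$-neighborhood of a standard flat with directions $\Phi(\si)$. In particular there is a graph homomorphism $\Ga\ra\Ga'$.
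\end{theorem}

For quasi-isometric embeddings, results of this kind are in \cite{BBP1}. The target must be square-free even in that case. Indeed, the hexagon group embeds quasi-isometrically in $F_2\times F_2$ \cite{Rull}, and no such embedding preserves standard geodesics uniformly \cite[Theorem D]{BBP3}.

A finite graph is a {\em core} if each of its endomorphisms is an automorphism \cite{HN}. Every finite graph retracts onto a core, which is unique up to isomorphism. Our main result is:

\begin{theorem}[Rigidity, first version]\label{thmregular}
Let $\Ga$ and $\Ga'$ be atomic cores, and suppose that there is a regular map $G'\ra G$. Let $\phi:G\ra G'$ be $(L,M)$-regular. Then:
\begin{enumerate}[(1)]
\item $\Ga$ and $\Ga'$ are isomorphic.
\item There is a unique flat-preserving map $\psi:G\ra G'$ at finite distance from $\phi$, and $d(\phi,\psi)\leq D(L,M,\Ga')$.
\item If $\phi$ is a coarse embedding, then $\psi$ is a bilipschitz embedding. In particular $\phi$ is a quasi-isometric embedding.
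\end{enumerate}
\end{theorem}

When $\Ga'=\Ga$ the identity serves as the map $G'\ra G$, so the theorem applies to every Lipschitz injection of $G$ into itself. As far as we know, this is new even for the pentagon.

\begin{example}
Odd cycles of length at least $5$, the Petersen graph and the dodecahedron are atomic cores of dimension $2$. The icosahedron is one of dimension $3$. In each case every endomorphism is locally injective, since it is injective on shortest odd cycles (for the icosahedron, on links). A locally injective endomorphism of a finite connected graph is an automorphism.
\end{example}

For coarse embeddings we can also treat a second class of graphs. The {\em star of an edge} is the union of the closed stars of its endpoints.

\begin{theorem}[Rigidity, second version]\label{thmcoarse}
Let $\Ga$ and $\Ga'$ be atomic of dimension $2$. Assume that each has constant valence and that neither is separated by the star of an edge. If $G'$ coarsely embeds in $G$, then the conclusions of Theorem \ref{thmregular} hold for every coarse embedding $\phi:G\ra G'$.
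\end{theorem}

This covers all cycles of length at least $5$. For each $k\geq3$ it covers almost all $k$-valent graphs of girth at least $5$; see Remark \ref{remgeneric}.

One would like to remove the extra hypotheses on the graphs from these two theorems, in analogy with \cite{CR}. This is impossible, even for quasi-isometric embeddings.

\begin{theorem}\label{thmflexibility}
Let $C_6$ be the hexagon, and let $\Theta$ consist of two vertices joined by paths of lengths $3$, $3$ and $23$. Both graphs are atomic, and each of $G(C_6)$, $G(\Theta)$ embeds quasi-isometrically in the other. Moreover, some quasi-isometric embedding of $G(\Theta)$ in itself is not at finite distance from any flat-preserving map.
\end{theorem}

There is, however, a weakening of the hypothesis on the map under which the theorem of \cite{BKS} holds for every atomic graph. We let the additive error grow with the distance from the origin.

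\begin{definition}\label{defequivalence}
Let $L\geq1$, and let $\ka:[0,\infty)\ra[1,\infty)$ be concave and nondecreasing. A map $\phi:G\ra G'$ with $\phi(1)=1$ is an {\em $(L,\ka)$-equivalence} if there is $\phi':G'\ra G$ with $\phi'(1)=1$ such that
$$
d(\phi x,\phi y)\leq L\,d(x,y)+\ka(r),\qquad d(\phi'\phi x,x)\leq\ka(r)
$$
whenever $|x|,|y|\leq r$, and likewise with $\phi$ and $\phi'$ exchanged.
\end{definition}

\begin{theorem}[Rigidity, third version]\label{thmequivalence}
Let $\Ga$ and $\Ga'$ be square-free graphs with at least two vertices such that $\out(G)$ and $\out(G')$ are finite; for instance, any two atomic graphs. For every $L$ there are $C,\eta>0$, depending only on $L$ and the graphs, with the following property. If $\ka$ is $\eta$-Lipschitz and $\phi:G\ra G'$ is an $(L,\ka)$-equivalence, then $\Ga\cong\Ga'$, and there is a unique flat-preserving bijection $\psi:G\ra G'$ such that
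$$
d(\phi x,\psi x)\leq C\,\ka(|x|)\qquad\mbox{for all }x\in G.
$$
\end{theorem}

The order of the error is optimal, since one may perturb the identity by moving each $x$ a distance comparable to $\ka(|x|)$. Some bound on the slope of $\ka$ is needed, since a constant map is an equivalence when $\ka(r)=r+1$.

\begin{corollary}\label{corlinear}
For these graphs:
\begin{enumerate}[(1)]
\item An $(L,A)$-quasi-isometry $G\ra G'$ lies within $C(L,\Ga,\Ga')\,(A+1)$ of a flat-preserving bijection.
\item A sublinear bilipschitz equivalence $G\ra G'$ in the sense of Cornulier \cite{Cor}, with concave error function $\ka$, lies within $O(\ka(|x|))$ of a flat-preserving bijection.
\end{enumerate}
\end{corollary}

Our method needs square-free graphs, so Theorem \ref{thmequivalence} does not contain all of Huang's theorem. We leave the following open.

\begin{question}
Do Theorems \ref{thmregular} and \ref{thmequivalence} extend to graphs with induced squares, when the outer automorphism groups are finite? Exactly which atomic graphs satisfy the conclusion of Theorem \ref{thmcoarse} for coarse embeddings $G\ra G$?
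\end{question}

\subsection{Discussion of the proofs}
We use neither quasiflats nor asymptotic cones. They are replaced by a single estimate, Proposition \ref{propkey}.

{\em Step 1. Standard geodesics go near standard flats.} Two points $x,y$ of a standard geodesic lie on parallel copies $x\free$, $y\free$ of a nonabelian free group. Follow the same random ray in both copies, and close up far away. This gives a detour from near $\phi x$ to near $\phi y$, which crosses most of the hyperplanes separating these points. The syllable metric on $G'$ is hyperbolic, and its balls contain few elements of a given word length. As $\free$ grows exponentially, the detour is with high probability visually small from any given point. Hence the hyperplanes that it is likely to cross all belong to one standard flat.

Playing exponential growth against hyperbolicity in this way goes back to Hume and Sisto \cite{HS}. The two properties of the syllable metric are those behind \cite{Gen}, and its hyperbolicity corresponds to that of the flat space of \cite{BKS}. In \cite{HS,Gen} the idea is used to show that maps do not exist; we use it to determine their structure.

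{\em Step 2. From flats to extension graphs.} Comparing polynomial growth rates, or using the inverse map, we show that a standard geodesic goes near a standard geodesic.

{\em Step 3. From extension graphs to vertices.} Each $x\in G$ gives a copy of $\Ga$ in $\Ga^e$. We show that $\Phi$ carries it to the copy of $\Ga'$ given by a point $\psi(x)$. The criterion for this, that no star separates the image, is Huang's \cite{Hua1,Hua2}. This is the step that fails for the map in Theorem \ref{thmflexibility}.

\subsection{Organization of the paper}
Section \ref{secprelim} sets up coordinates on a RAAG and carries out Step 3. The main estimate is in Section \ref{seckey}, and Theorem \ref{thmflats} is deduced in Section \ref{secflats}. Theorems \ref{thmregular} and \ref{thmcoarse} are proved in Section \ref{secrigidity}, Theorem \ref{thmequivalence} and its corollary in Section \ref{secerrors}, and Theorem \ref{thmflexibility} in Section \ref{secflex}.

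\section{Preliminaries}\label{secprelim}

\subsection{Coordinates on $G(\Ga)$}\label{seccoordinates}
In this subsection $\Ga$ may be infinite. We identify a set of vertices with the subgraph it spans. A clique may be empty. We write $\Lk(v)$ for the set of neighbors of $v$, put $\Star(v)=\{v\}\cup\Lk(v)$, and for a clique $\si$ put $\Star(\si)=\bigcap_{v\in\si}\Star(v)$.

The Cayley graph of $G$ is the $1$-skeleton of a $CAT(0)$ cube complex. We use the following standard facts \cite{Sag,Hag}.
\begin{itemize}
\item The distance $d(x,y)$ is the number of hyperplanes separating $x$ from $y$.
\item Halfspaces, and cosets $xG(S)$ with $S\subset\Ga$, are convex. Finitely many pairwise intersecting convex subcomplexes have a common vertex (Helly's property).
\item A shortest path between two convex subcomplexes crosses exactly the hyperplanes which separate them. The nearest point to $x$ in a convex subcomplex is unique, and is called the {\em gate} of $x$.
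\end{itemize}
Suppose that finitely many convex subcomplexes $Y_i$ have a common vertex. By Helly's property, a hyperplane separating $x$ from $\bigcap Y_i$ separates $x$ from some $Y_i$. Therefore
\begin{equation}\label{eqnintersection}
d\Big(x,\bigcap Y_i\Big)\leq\sum d(x,Y_i).
\end{equation}

The extension graph $\Ga^e$ of Kim and Koberda \cite{KK} has a vertex $v_x$ for each $v\in\Ga$ and $x\in G$, where $v_x=w_y$ iff $v=w$ and $x^{-1}y\in G(\Star v)$. Its edges join $v_x$ to $w_x$ for adjacent $v,w$. We call the vertices of $\Ga^e$ {\em classes}, and $v$ the {\em label} of $v_x$. For $S\subset\Ga$ put $S_x=\{v_x\mid v\in S\}$. The labelling $\Ga^e\ra\Ga$ is a graph homomorphism, and is an isomorphism on each {\em chamber} $\Ga_x$. The {\em parallel set} of a class $u=v_x$ is
$$
P_u=\{y\in G\mid u\in\Ga_y\}=xG(\Star v).
$$
Adjacent classes have intersecting parallel sets.

Give the oriented edge from $x$ to $xv$ the class $v_x$. Opposite sides of a square have the same class. So the signed number $\pi_u(x)$ of edges of class $u$ on a path from $1$ to $x$ is well defined. The edges of class $u=v_x$ are the $v$-edges of the product $P_u=x(\langle v\rangle\times G(\Lk v))$. Hence the hyperplanes dual to them are the walls between $\{\pi_u\leq k\}$ and $\{\pi_u>k\}$, for $k\in\Z$. With $d_u(x,y)=|\pi_u(x)-\pi_u(y)|$ we obtain
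\begin{equation}\label{eqndistance}
d(x,y)=\sum_{u\in\Ga^e}d_u(x,y).
\end{equation}
A path along which $\pi_u$ is nonconstant meets $P_u$.

On a coset $Y=yG(S)$ each coordinate $\pi_u$ is either onto $\Z$ or constant; in the second case we write $\pi_u(Y)$ for its value. The gate of $x$ on $Y$ agrees with $x$ in all coordinates of the first kind, so
\begin{equation}\label{eqngate}
d(x,Y)=\sum_{\pi_u\text{ constant on }Y}|\pi_u(x)-\pi_u(Y)|.
\end{equation}
On $P_u$ the nonconstant coordinates are those in $\Star(u)$. On the standard flat $xG(\si)$ they are its directions $\si_x$.

A word $v_1^{k_1}\cdots v_m^{k_m}$ with all $k_i\neq0$ is {\em reduced} if no sequence of swaps of consecutive syllables with adjacent labels brings together two syllables with the same label. Every element has a reduced word, unique up to such swaps \cite{HM}. The syllables of a reduced word have distinct classes: otherwise the subword between two of them, with label $v$, would lie in $G(\Star v)$, and they could be brought together. So a reduced word traces a geodesic.

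\begin{lemma}\label{lemtwoclasses}
If $u,w$ are distinct nonadjacent classes, then every $x\in G$ satisfies $\pi_u(x)=\pi_u(P_w)$ or $\pi_w(x)=\pi_w(P_u)$.
\end{lemma}
\begin{proof}
Follow a path from $x$ until it first meets $P_u\cup P_w$. Neither coordinate changes on the way.
\end{proof}

\begin{lemma}\label{lemnearflat}
Let $\si\subset\Ga^e$ be a finite clique, and let $Y\subset G$ satisfy $\sum_{w\notin\si}d_w(y,y')\leq D$ for all $y,y'\in Y$.
\begin{enumerate}[(1)]
\item $Y$ lies in a finite neighborhood of any flat with directions $\si$.
\item If $u\in\si$ and $\pi_u$ is nonconstant on $Y$, then $d(y,P_u)\leq D$ for all $y\in Y$.
\item If $\pi_u$ is nonconstant on $Y$ for every $u\in\si$, then $Y$ lies in the $(|\si|+1)D$-neighborhood of a flat with directions $\si$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from (\ref{eqngate}). For (2), choose $y'\in Y$ with $d_u(y,y')>0$. A geodesic from $y$ to $y'$ meets $P_u$, and coordinates are monotone along it. By (\ref{eqngate}), $d(y,P_u)\leq\sum_{w\notin\Star(u)}d_w(y,y')\leq D$. For (3), fix $y\in Y$. By (\ref{eqnintersection}) some $z\in\bigcap_{u\in\si}P_u$ lies within $|\si|D$ of $y$. Apply (\ref{eqngate}) to the flat through $z$.
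\end{proof}

\subsection{Square-free graphs}
A nonempty clique $\si$, in $\Ga$ or in $\Ga^e$, is {\em branching} if $\Star(\si)$ is not a clique. A standard flat is branching if its directions are. A branching clique is not maximal, and its nonempty subcliques are branching.

For a nonempty clique $\si\subset\Ga$, the clique $\si_x$ is branching iff $\si$ is. Indeed, suppose that $\Star(\si)$ is a clique and $a\in\Star(\si_x)$. By Helly's property $P_a$ meets the flat $xG(\Star\si)$, so $a\in(\Star\si)_x$. The converse is clear.

\begin{lemma}\label{lemsquarefree}
Let $\Ga$ be square-free.
\begin{enumerate}[(1)]
\item If $u,w$ are distinct nonadjacent classes, then $\Star(u)\cap\Star(w)$ is a clique. Thus $\Ga^e$ is square-free (cf.\ \cite{KK}).
\item If $u\notin\Ga_x$, then $\Ga_x\cap\Star(u)$ is a clique.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose first that $P_u\cap P_w$ contains a point $x$. The labels of $u$ and $w$ are then distinct and nonadjacent, so their stars meet in a clique $\si$, and $P_u\cap P_w=xG(\si)$. If $a\in\Star(u)\cap\Star(w)$, then $P_a$ meets this flat by Helly's property, so $a\in\si_x$.

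If $P_u$ and $P_w$ are disjoint, let $w'$ be the class of the first edge of a shortest path from $P_u$ to $P_w$. Its hyperplane separates the two sets, so $w'\notin\Star(u)$. For $a\in\Star(u)\cap\Star(w)$, the set $P_a$ meets both sides, so $a\in\Star(w')$. Now apply the first case to $u$ and $w'$.

(2) Let $w$ be the class of the first edge of a shortest path from $x$ to $P_u$. As before, $w\notin\Star(u)$ and $\Ga_x\cap\Star(u)\subset\Star(w)$. Apply (1).
\end{proof}

\subsection{Recovering vertices from the extension graph}
A vertex $w\neq v$ {\em dominates} $v$ if $\Lk(v)\subset\Star(w)$. By \cite{Ser,Lau}, $\out(G)$ is finite iff no vertex is dominated and $\Ga\setminus\Star(v)$ is connected for every $v$.

Atomic graphs have these properties. To see that $w$ does not dominate $v$, note that $\Lk(v)$ is not a clique, by Condition (1). So if $w$ is not adjacent to $v$, domination would give an induced square. If $w$ is adjacent to $v$, take a maximal clique $\tau$ containing both. A second maximal clique containing $\tau\setminus\{w\}$ has a vertex in $\Lk(v)\setminus\Star(w)$.

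In the rest of this subsection, $\Ga$ and $\Ga'$ are finite square-free graphs with at least two vertices and with $\out(G)$, $\out(G')$ finite.

\begin{lemma}\label{lemcomplement}
No link in $\Ga$ is a clique. If $S\subset\Star(v)$ and $S\neq\Lk(v)$, then $\Ga\setminus S$ is connected. In particular no clique separates $\Ga$.
\end{lemma}
\begin{proof}
A vertex whose link is a clique would be dominated. Each vertex of $\Lk(v)$ has a neighbor in the connected graph $\Ga\setminus\Star(v)$, since $v$ does not dominate it. If $v\notin S$, then $v$ has a neighbor outside $S$.
\end{proof}

Given a homomorphism $\Phi:\Ga^e\ra\Ga'^e$ and $x\in G$, let $h_x:\Ga\ra\Ga'$ be the homomorphism which sends $v$ to the label of $\Phi(v_x)$.

\begin{proposition}\label{propvertices}
Suppose that either (a) every $h_x$ is an isomorphism, or (b) $\Phi$ is an isomorphism. Then $\Ga\cong\Ga'$, and for each $x\in G$ the sets $P_{\Phi(v_x)}$, $v\in\Ga$, have exactly one common point $\psi(x)$. The map $\psi$ sends each standard flat with directions $\si$ into one with directions $\Phi(\si)$. It is injective if $\Phi$ is, and bijective in case (b).
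\end{proposition}
\begin{proof}
Fix $x$. For $u\in\Ga'^e$ put $S=\{c\in\Ga\mid\Phi(c_x)\in\Star(u)\}$. We claim that $\Ga\setminus S$ is connected. In case (b), $S$ is a star or a clique by Lemma \ref{lemsquarefree}(2), so Lemma \ref{lemcomplement} applies. In case (a), let $h_x(v)$ be the label of $u$; then $S\subset\Star(v)$. If $S=\Lk(v)$, then $u$ and $\Phi(v_x)$ are distinct classes with the same label, hence nonadjacent, and both are adjacent to all of $\Phi(S_x)$. By Lemma \ref{lemsquarefree}(1), $h_x(\Lk v)$ would be a clique, which it is not. So Lemma \ref{lemcomplement} applies again.

The function $c\mapsto\pi_u(P_{\Phi(c_x)})$ is defined on $\Ga\setminus S$ and takes equal values at adjacent vertices. By the claim it is constant. Thus no hyperplane separates two of the sets $P_{\Phi(c_x)}$. By Helly's property they have a common point $\psi(x)$, that is, $\Phi(\Ga_x)\subset\Ga'_{\psi(x)}$. In case (b), symmetry gives $|\Ga|=|\Ga'|$. So in both cases $\Phi$ maps $\Ga_x$ isomorphically onto $\Ga'_{\psi(x)}$.

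Since no vertex is dominated, $\bigcap_{w\in\Star(v')}\Star(w)=\{v'\}$ for $v'\in\Ga'$, and $\bigcap_{w\in\Ga'}\Star(w)=\emptyset$. The second equation shows that a chamber determines its base point. Hence $\psi(x)$ is unique, and the statements on injectivity and bijectivity follow. If $y\in x\langle v\rangle$, then $\Ga'_{\psi(x)}$ and $\Ga'_{\psi(y)}$ share $(\Star h_x(v))_{\psi(x)}$. By the first equation, $\psi(y)\in\psi(x)\langle h_x(v)\rangle$. This proves the statement on flats for geodesics, and any two points of a standard flat are joined by a sequence of standard geodesics in it.
\end{proof}

\section{Parallel copies of a free group}\label{seckey}

In this section $\Ga$ is a square-free graph with $N$ vertices, whose cliques have at most $n$ vertices, $n\geq2$. The same bound holds for cliques in $\Ga^e$. The group $G$ will later be the target of our maps.

\subsection{The syllable metric}
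Put $S(x,y)=\{u\in\Ga^e\mid d_u(x,y)>0\}$ and $s(x,y)=|S(x,y)|$. Then $s$ is a metric, $s\leq d$, and $s(x,y)$ is the number of syllables in a reduced word for $x^{-1}y$. We write $(x|y)_z$ for the Gromov product in the metric $s$. Computing one class at a time gives
\begin{equation}\label{eqnproduct}
(x|y)_z\leq|S(z,x)\cap S(z,y)|.
\end{equation}
The next two lemmas are explicit forms of known facts; compare \cite{Gen}.

\begin{lemma}\label{lemcount}
For $0<\theta\leq1$, there are at most $\theta^{-k}e^{2N\theta R}$ points $y$ with $d(x,y)\leq R$ and $s(x,y)\leq k$.
\end{lemma}
\begin{proof}
We may assume that $R$ is an integer. The number of reduced words in question is at most $\sum_{j\leq k}\binom Rj(2N)^j\leq\theta^{-k}(1+2N\theta)^R$.
\end{proof}

\begin{lemma}\label{lemhyperbolic}
Fix $z$, and put $\varrho(x,y)=2^{-(x|y)_z/2n}$. For any points $y_0,\dots,y_m$ with $m\geq1$,
$$
\varrho(y_0,y_m)\leq2\sum_{i=1}^m\varrho(y_{i-1},y_i).
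$$
\end{lemma}
\begin{proof}
We first check that $s$ is hyperbolic. Given four points, let $s_1,s_2,s_3$ be the sums of distances for the three ways of pairing them. A class $u$ partitions the four points by the value of $\pi_u$. Let $A_i$ be the set of classes for which one of the two pairs in the $i$th pairing is a block. A class in no $A_i$ contributes equally to the three sums. A class in $A_i$ contributes $0$ or $1$ to $s_i$, and $2$ to each of the others. So $s_i=c-a_i$, with $c$ independent of $i$ and $0\leq a_i\leq2|A_i|$.

Let $u\in A_i$ and $w\in A_j$ with $i\neq j$. No block of $u$ covers the four points together with a block of $w$, so $u$ and $w$ are adjacent by Lemma \ref{lemtwoclasses}. As $\Ga^e$ is square-free, two of the $A_i$ are cliques. Hence the two largest of the $s_i$ differ by at most $2n$. Equivalently,
$$
\varrho(x,y)\leq\sqrt2\,\max\{\varrho(x,y'),\varrho(y',y)\}\qquad\mbox{for all }x,y,y'.
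$$

The lemma now follows by the usual induction \cite[Chapter 7]{GH}. Let $\Sigma$ be the sum. Choose a term such that the sums before it and after it are at most $\Sigma/2$. This cuts the chain into at most three parts, each with $\varrho\leq\Sigma$ between its ends. Apply the last inequality twice.
\end{proof}

\begin{lemma}\label{lemvisible}
Suppose that the distinct classes $u_1,\dots,u_k$ form either a nonadjacent pair or a nonempty clique which is not branching. Then there is $z\in G$ such that for all choices of $y_i\in P_{u_i}$,
$$
\min_i\,(y_1|y_i)_z\leq n^2.
$$
\end{lemma}
\begin{proof}
Put $A_i=S(z,y_1)\cap S(z,y_i)$. By (\ref{eqnproduct}) it suffices to choose $z$ so that some $|A_i|$ is at most $n^2$.

For a nonadjacent pair, let $z$ be the gate on $P_{u_1}$ of a point of $P_{u_2}$. Then $S(z,y_1)\subset\Star(u_1)$, and $\pi_w(z)=\pi_w(P_{u_2})$ for $w\in\Star(u_1)\setminus\Star(u_2)$. So $A_2\subset\Star(u_1)\cap\Star(u_2)$, which is a clique.

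For a clique $\si$, take $z\in\bigcap P_{u_i}$. Then $\bigcap A_i\subset\Star(\si)$, so $|\bigcap A_i|\leq n$. Let $w,w'\in S(z,y_1)$ be distinct and nonadjacent. By Lemma \ref{lemtwoclasses} we may name them so that $\pi_{w'}(y_1)=\pi_{w'}(P_w)$. Then $\pi_{w'}(z)\neq\pi_{w'}(P_w)$, and therefore $\pi_w(z)=\pi_w(P_{w'})$. It follows that any $y$ with $w\in S(z,y)$ has $\pi_{w'}(y)=\pi_{w'}(P_w)$, and hence $w'\in S(z,y)$.

Consequently, if $A$ and $B$ are intersections of some of the $A_i$, then every element of $A\setminus B$ is adjacent to every element of $B\setminus A$. One of these two sets is a clique, so $|A\cap B|\geq\min(|A|,|B|)-n$. By induction, $n\geq|\bigcap A_i|\geq\min_i|A_i|-(k-1)n$. As $k\leq n$, we are done.
\end{proof}

\subsection{The main estimate}
Let $\free$ be a free group of rank two, and let $\Sigma_t\subset\free$ be the sphere of radius $t$ about $1$, so that $|\Sigma_t|\geq3^t$.

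\begin{proposition}\label{propkey}
For each $L\geq1$ there are $\eps>0$ and $t_*$, depending only on $L$, $N$ and $n$, with the following property. Let $t_0\geq t_*$ be an integer, and let $\al_j:\free\ra G$, $j\in J$, be a family of maps. Assume that for all $j\in J$, $t\geq t_0$ and $g\in\Sigma_t$:
\begin{enumerate}[(a)]
\item $d(\al_j(1),\al_j(g))\leq Lt$;
\item $d(\al_j(g),\al_j(g'))\leq\eps t$ for every neighbor $g'$ of $g$;
\item $\al_j$ is at most $2^t$-to-one on $\Sigma_t$.
\end{enumerate}
Assume also that for all $i,j\in J$:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item $d(\al_i(g),\al_j(g))\leq\eps|g|$ whenever $|g|$ is sufficiently large.
\end{enumerate}
Then there is a clique $\si\subset\Ga^e$, either empty or branching, such that
$$
\sum_{u\notin\si}d_u(\al_i(1),\al_j(1))\leq8nLt_0\qquad\mbox{for all }i,j\in J.
$$
\end{proposition}

\begin{proof}
Put $\theta=1/(40NL)$ and $\eps=1/(40\log(40NL))$. Choose $t_*$ so that
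\begin{equation}\label{eqntstar}
(n+1)\sum_{t\geq t_*}(5/6)^t<\frac12,\qquad 6\sum_{t\geq t_*}2^{-\eps t/4n}<2^{-n/2}.
\end{equation}
Let $1=\xi_0,\xi_1,\dots$ be a uniformly random geodesic ray in $\free$, so that $\xi_t$ is uniform on $\Sigma_t$. Fix an index $0\in J$, and write $p_j=\al_j(1)$.

{\em Step 1. Random rays avoid any given point.} Fix $z\in G$, $j\in J$ and $t\geq t_0$. Consider the points $\al_j(g)$, $g\in\Sigma_t$, which lie within $2\eps t$ of $z$ in the metric $s$. They are within $2Lt$ of one another in $d$, and within $4\eps t$ in $s$. By Lemma \ref{lemcount} there are at most $e^{t/5}$ of them. By (c), and since $2e^{1/5}/3<5/6$,
\begin{equation}\label{eqnavoid}
\operatorname{Prob}\big[\,s(z,\al_j(\xi_t))\leq2\eps t\,\big]\leq(5/6)^t.
\end{equation}

{\em Step 2. Definition of $\si$.} For a hyperplane $H$, let $\rho_j(H)$ be the probability that $H$ separates $p_0$ from $\al_0(\xi_{t_0})$ or separates $p_j$ from $\al_j(\xi_{t_0})$. By (a), $\sum_H\rho_j(H)\leq2Lt_0$. Say that $H$ is {\em light for $j$} if it separates $p_0$ from $p_j$ and $\rho_j(H)<1/2n$. All but at most $4nLt_0$ of the hyperplanes separating $p_0$ from $p_j$ are light for $j$.

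Let $\si$ be the set of classes of hyperplanes which are light for some $j$. Then $\sum_{u\notin\si}d_u(p_0,p_j)\leq4nLt_0$ for all $j$, which gives the required inequality.

{\em Step 3. $\si$ is empty or a branching clique.} If not, $\si$ contains classes $u_1,\dots,u_k$ as in Lemma \ref{lemvisible}, with $k\leq n$. Let $z$ be the point given by that lemma. Choose a hyperplane $H_i$ of class $u_i$ which is light for an index $j_i$. By (\ref{eqntstar}) and (\ref{eqnavoid}), with probability greater than $1/2$ we have
\begin{equation}\label{eqngood}
s(z,\al_j(\xi_t))>2\eps t\qquad\mbox{for all }t\geq t_0,\ j\in\{0,j_1,\dots,j_k\}.
\end{equation}
Also with probability greater than $1/2$, each $H_i$ separates $\al_0(\xi_{t_0})$ from $\al_{j_i}(\xi_{t_0})$. Fix a ray for which both events occur.

Take $T>t_0$ so large that (d) applies to the pairs $(0,j_i)$ on $\Sigma_T$. For $t_0\leq t<T$ and each index $j$ above, choose a $d$-geodesic from $\al_j(\xi_t)$ to $\al_j(\xi_{t+1})$, and call it a piece of level $t$. Choose also a $d$-geodesic from $\al_0(\xi_T)$ to each $\al_{j_i}(\xi_T)$, and call it a piece of level $T$. A piece of level $t$ has length at most $\eps t$. By (\ref{eqngood}), any two of its points $y,y'$ satisfy $(y|y')_z\geq\eps t/2$.

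The pieces form paths $\ga_i$, which run from $\al_0(\xi_{t_0})$ out to $\al_0(\xi_T)$, across to $\al_{j_i}(\xi_T)$, and back to $\al_{j_i}(\xi_{t_0})$. The path $\ga_i$ crosses $H_i$, so it contains a point $y_i\in P_{u_i}$. The union $\ga_1\cup\ga_i$ is connected and has at most three pieces of each level. Join $y_1$ to $y_i$ by a chain which uses each of these pieces at most once. Lemma \ref{lemhyperbolic} and (\ref{eqntstar}) give
$$
\varrho(y_1,y_i)\leq6\sum_{t\geq t_0}2^{-\eps t/4n}<2^{-n/2}.
$$
Thus $(y_1|y_i)_z>n^2$ for every $i$, contradicting the choice of $z$.
\end{proof}

The proposition will always be applied in the same way. Let $F$ be a branching standard flat in the domain of a map $\phi$, with labels $\tau$. Two nonadjacent vertices of $\Star(\tau)$ generate an isometrically embedded free group $\free$ which commutes with $G(\tau)$. We put
\begin{equation}\label{eqnfamily}
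\al_x(g)=\phi(xg),\qquad x\in F,\ g\in\free,
\end{equation}
and note that $d(xg,yg)=d(x,y)$ for $x,y\in F$.

\section{Preservation of standard flats}\label{secflats}

In this section $\phi:G\ra G'$ is $(L,M)$-regular, and $\Ga'$ is square-free with cliques of at most $n$ vertices. The first lemma needs no hypothesis on $\Ga$.

\begin{lemma}\label{lembranching}
There is $D_1=D_1(L,M,\Ga',n)$ such that for each branching standard flat $F\subset G$ there is a clique $\si\subset\Ga'^e$ with $|\si|\leq n-1$ and
$$
\sum_{u\notin\si}d_u(\phi x,\phi y)\leq D_1\qquad\mbox{for all }x,y\in F.
$$
\end{lemma}
\begin{proof}
Apply Proposition \ref{propkey} to the family (\ref{eqnfamily}), with $t_0$ the least integer exceeding $t_*$, $L/\eps$ and $\log_2M$.
\end{proof}

For $Y\subset G$, let $U(Y)$ be the set of classes $u\in\Ga'^e$ such that $\pi_u\circ\phi$ is unbounded on $Y$. Sets at finite Hausdorff distance, such as parallel flats, have the same $U$.

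\begin{lemma}\label{lemgrowth}
Let $F$ be a standard flat of dimension $k$, and $\si\subset\Ga'^e$ a clique. If $\sum_{u\notin\si}d_u$ is bounded on $\phi(F)$, then $U(F)\subset\si$ and $|U(F)|\geq k$.
\end{lemma}
\begin{proof}
The inclusion is clear. By Lemma \ref{lemnearflat}(1), $\phi(F)$ lies in a finite neighborhood of a flat of dimension $|U(F)|$. So the image of an $R$-ball of $F$ has $O(R^{|U(F)|})$ points. Since $\phi$ is at most $M$-to-one, $|U(F)|\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmflats}]
We may assume that $n$ is at most the number of vertices of $\Ga'$, since otherwise the argument below shows that $\phi$ does not exist. By Condition (1), every standard flat $F$ of dimension $n-1$ is branching. By Lemmas \ref{lembranching} and \ref{lemgrowth}, $U(F)$ is a clique with $n-1$ vertices, and
\begin{equation}\label{eqnfacet}
\sum_{u\notin U(F)}d_u(\phi x,\phi y)\leq D_1\qquad\mbox{for all }x,y\in F.
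\end{equation}

Let $\tau=\{v_1,\dots,v_n\}$ be a maximal clique of $\Ga$, and $x\in G$. Put $Q=xG(\tau)$, $F_i=xG(\tau\setminus\{v_i\})$ and $\si_i=U(F_i)$. Let $i\neq j$.

We claim that $\si_i\cup\si_j$ is a clique. Suppose that $u\in\si_i\setminus\si_j$ and $w\in\si_j\setminus\si_i$ are nonadjacent. Choose $y\in F_i$ with $|\pi_u(\phi y)-\pi_u(P_w)|>D_1$. On the flat through $y$ parallel to $F_j$, the function $\pi_u\circ\phi$ never equals $\pi_u(P_w)$, by (\ref{eqnfacet}). So $\pi_w\circ\phi$ is constant there, by Lemma \ref{lemtwoclasses}. This contradicts $w\in\si_j$.

Any two points of $Q$ are joined by one move parallel to $F_i$ and one parallel to $F_j$. So $\sum_{u\notin\si_i\cup\si_j}d_u\leq2D_1$ on $\phi(Q)$. By Lemma \ref{lemgrowth}, $U(Q)=\si_i\cup\si_j$, and this clique has $n$ vertices. In particular the $\si_i$ are distinct. We may therefore write $U(Q)=\{u_1,\dots,u_n\}$ with $\si_i=U(Q)\setminus\{u_i\}$.

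The geodesic $\ell_i=x\langle v_i\rangle$ lies in $F_j$ for each $j\neq i$, and $\bigcap_{j\neq i}\si_j=\{u_i\}$. Hence $\sum_{u\neq u_i}d_u\leq nD_1$ on $\phi(\ell_i)$, and $U(\ell_i)=\{u_i\}$ by Lemma \ref{lemgrowth}.

Define $\Phi(v_x)$ to be the unique element of $U(x\langle v\rangle)$. It depends only on the class $v_x$. Every edge of $\Ga$ lies in a maximal clique and the $u_i$ are pairwise adjacent, so $\Phi$ is a homomorphism. If $F$ is a standard flat with directions $\si$, any two of its points are joined by at most $n$ moves along standard geodesics. Thus $\sum_{u\notin\Phi(\si)}d_u\leq n^2D_1$ on $\phi(F)$, and Lemma \ref{lemnearflat}(3) completes the proof.
\end{proof}

\section{Rigidity of regular maps and coarse embeddings}\label{secrigidity}

\subsection{Straightening}
Let $\phi$ and $\Phi$ be as in Theorem \ref{thmflats}.

\begin{lemma}\label{leminjective}
If $\phi$ is a coarse embedding, then $\Phi$ is injective.
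\end{lemma}
\begin{proof}
Let $\ell$ be a standard geodesic of class $u$. Its image lies near a standard geodesic $\ell'$ of class $\Phi(u)$. The two ends of $\ell$ go to different ends of $\ell'$, since otherwise arbitrarily distant points would have nearby images. So $\phi(\ell)$ is at finite Hausdorff distance from $\ell'$. If $\Phi(u)=\Phi(w)$, it follows that standard geodesics of classes $u$ and $w$ are at finite Hausdorff distance. Hence $u=w$.
\end{proof}

\begin{proposition}\label{propstraighten}
Suppose that $\Ga$ and $\Ga'$ are atomic and that every $h_x:\Ga\ra\Ga'$ is an isomorphism. Then the conclusions of Theorem \ref{thmregular} hold for $\phi$.
\end{proposition}
\begin{proof}
Let $\psi$ be the flat-preserving map of Proposition \ref{propvertices}. By Theorem \ref{thmflats}, $\phi(x)$ lies within $D$ of each $P_{\Phi(v_x)}$. So $d(\phi x,\psi x)\leq|\Ga'|D$ by (\ref{eqnintersection}).

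Let $\psi_1$ be any flat-preserving map at finite distance from $\phi$. Then $\psi_1(x\langle v\rangle)$ lies in a standard geodesic on which $\pi_{\Phi(v_x)}$ is unbounded. That geodesic has class $\Phi(v_x)$, so $\psi_1(x)\in P_{\Phi(v_x)}$. As $v$ is arbitrary, $\psi_1=\psi$.

Now let $\phi$ be a coarse embedding. Then $\Phi$ and $\psi$ are injective, and $\psi$ is a coarse embedding. So there are integers $K,R$ such that $\psi$ restricts on every standard geodesic to a $K$-Lipschitz injection $g:\Z\ra\Z$, for which $|g(i)-g(j)|\leq K$ implies $|i-j|\leq R$.

If $i+R<m<j-R$, then $g(m)$ lies between $g(i)$ and $g(j)$. For suppose that $g(i)$, say, lies between $g(m)$ and $g(j)$. Then $g$ passes within $K$ of $g(i)$ on $[m,j]$, which is impossible. By injectivity,
$$
|g(i)-g(j)|\geq\max(1,|i-j|-2R)\geq|i-j|/(2R+1).
$$
Any $x,y\in G$ are joined by a geodesic made of standard segments of distinct classes. The images of these segments lie in standard geodesics of distinct classes. By (\ref{eqndistance}), $d(\psi x,\psi y)\geq d(x,y)/(2R+1)$.
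\end{proof}

\begin{proof}[Proof of Theorem \ref{thmregular}]
Apply Theorem \ref{thmflats} to whichever of the two maps does not raise the dimension. It gives a graph homomorphism, so the dimensions are equal. The theorem therefore applies to both maps, and gives the homomorphisms $h_x:\Ga\ra\Ga'$ and a homomorphism $h':\Ga'\ra\Ga$. Since the graphs are cores, $h'h_x$ and $h_xh'$ are automorphisms. So every $h_x$ is an isomorphism, and Proposition \ref{propstraighten} applies.
\end{proof}

\subsection{Graphs of constant valence}

\begin{lemma}\label{lemvalence}
Let $\Ga$ be atomic of dimension $2$ and constant valence $k$, with no separating edge star. Let $\De$ be a nonempty finite subgraph of $\Ga^e$ with all valences at least $k$. Then some vertex of $\De$ has valence $k$, and either $\De$ is a chamber or $|\De|\geq2|\Ga|-k-3$.
\end{lemma}
\begin{proof}
If $\De$ lies in a chamber, it is the whole chamber. Assume that it does not. Fix $x\in G$, choose $u\in\De$ with $d(x,P_u)$ maximal, and let $y\neq x$ be the gate of $x$ on $P_u$.

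We claim that every neighbor $w$ of $u$ in $\De$ lies in $\Ga_y$. If not, some hyperplane separates $y$ from $P_w$. It crosses $P_u$, so its class $a$ lies in $\Star(u)\setminus\Star(w)$. As $y$ is the gate, this hyperplane separates $x$ from $P_w$, but not from $P_u$. By maximality, another hyperplane separates $x$ from $P_u$ but not from $P_w$. Its class $b$ lies in $\Star(w)\setminus\Star(u)$. If $a$ and $b$ were nonadjacent, we would have
$$
\pi_a(x)\neq\pi_a(P_w)=\pi_a(P_b),\qquad\pi_b(x)\neq\pi_b(P_u)=\pi_b(P_a),
$$
contrary to Lemma \ref{lemtwoclasses}. So $a,u,w,b$ form an induced square, contrary to Lemma \ref{lemsquarefree}. This proves the claim. It follows that $u$ has valence $k$ in $\De$, and that $\De$ contains all its neighbors in $\Ga_y$.

Let $\si=\{v\in\Ga\mid d_{v_y}(x,y)>0\}$. It is nonempty, and by Lemma \ref{lemtwoclasses} it is a vertex or an edge. The point $y$ is the gate of $x$ on $P_{c_y}$ exactly when $c$ lies in the connected graph $C=\Ga\setminus\bigcup_{v\in\si}\Star(v)$. Thus $u\in C_y$, and the claim applies to every vertex of $\De\cap C_y$. So $\De$ contains $C_y$ and all its neighbors in $\Ga_y$. Since the girth is at least $5$, each vertex of $\Ga\setminus(C\cup\si)$ has a neighbor in $C$. Hence $\De$ contains $(\Ga\setminus\si)_y$, which has at least $|\Ga|-2$ vertices.

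Repeat the argument with $y$ in place of $x$. We obtain $y'$ and $\si'$ such that $\De$ contains $(\Ga\setminus\si')_{y'}$. If $c_{y'}\in\Ga_y$, then $y,y'\in P_{c_{y'}}$, so $c\in\Star(\si')$. As $|\Star(\si')|\leq k+1$, this gives at least $|\Ga|-k-1$ further vertices of $\De$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcoarse}]
By Theorem \ref{thmflats} and Lemma \ref{leminjective}, each of $\Ga$, $\Ga'$ is isomorphic to a subgraph of the extension graph of the other. By Lemma \ref{lemvalence} they have the same valence $k$. A $k$-valent graph of girth at least $5$ has at least $k^2+1\geq k+3$ vertices, and only the pentagon has exactly $k+3$. So the lemma also gives $|\Ga|\geq|\Ga'|$, and by symmetry $|\Ga|=|\Ga'|$.

If both graphs are pentagons, apply Theorem \ref{thmregular}. Otherwise $|\Ga'|<2|\Ga'|-k-3$, so every $\Phi(\Ga_x)$ is a chamber. Then every $h_x$ is an isomorphism, and Proposition \ref{propstraighten} applies.
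\end{proof}

\begin{remark}\label{remgeneric}
Fix $k\geq3$. A large random $k$-valent graph has girth at least $5$ with probability bounded away from $0$. With probability tending to $1$, it is a uniform expander and has no subgraph of bounded size with more edges than vertices \cite{Bol,Wor}. Suppose that the star $S$ of a vertex or an edge separates such a graph. By expansion, some complementary component $C$ has bounded size. Since $k\geq3$, the subgraph $C\cup S$ has more edges than vertices, a contradiction. So almost all $k$-valent graphs of girth at least $5$ satisfy the hypotheses of Theorem \ref{thmcoarse}.
\end{remark}

\section{Unbounded additive errors}\label{secerrors}

\begin{proof}[Proof of Theorem \ref{thmequivalence}]
Constants implicit in $O(\cdot)$ depend only on $L$, $\Ga$ and $\Ga'$. They do not depend on the large constants $K$, $K_i$ chosen in the step in which they appear. We shrink $\eta\leq1$ finitely many times. Everything proved for $\phi$ also holds for $\phi'$. Let $B(r)$ be the ball of radius $r$ about $1$.

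The map $\phi$ sends $B(r)$ into $B(r')$, where $r'=Lr+\ka(r)$. By concavity $\ka(r')\leq(L+1)\ka(r)$. Applying $\phi'$ gives
\begin{equation}\label{eqnlower}
d(x,y)\leq L\,d(\phi x,\phi y)+(L+3)\ka(r)\qquad\mbox{for }x,y\in B(r).
\end{equation}

\medskip
{\em Step 1. There is $B_0=O(1)$ such that for each branching standard flat $F\subset G$ and each $r$, some empty or branching clique $\si$ satisfies}
\begin{equation}\label{eqnstepone}
\sum_{u\notin\si}d_u(\phi x,\phi y)\leq B_0\ka(r)\qquad\mbox{for }x,y\in F\cap B(r).
\end{equation}

We apply Proposition \ref{propkey}, with $2L$ in place of $L$, to the maps (\ref{eqnfamily}) for $x\in F\cap B(r)$. Take $t_0=\lceil K\ka(r)\rceil$ and put $\delta=1/K+2\eta$. For $t\geq t_0$ we have $\ka(r+t+1)\leq\delta t$ and $1\leq\delta t$. So the distances in (a), (b) and (d) are at most $Lt+\delta t$, $(L+1)\delta t$ and $Ld(x,y)+\delta t$ respectively. By (\ref{eqnlower}), a fibre on $\Sigma_t$ has diameter at most $(L+3)\delta t$, so it has at most $5^{(L+3)\delta t}$ points. All the hypotheses hold once $K$ is large and $\eta$ is small.

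Lemma \ref{lemnearflat}(2) now shows that for $x,y\in F\cap B(r)$,
\begin{equation}\label{eqnnear}
d_u(\phi x,\phi y)>B_0\ka(r)\quad\Longrightarrow\quad d(\phi x,P_u)\leq B_0\ka(r).
\end{equation}
By Lemma \ref{lemcomplement}, every standard geodesic is branching.

\medskip
{\em Step 2. There is $B_1=O(1)$ such that if $x,y\in B(r)$ lie on a standard geodesic, then for some class $u$,}
\begin{equation}\label{eqnsteptwo}
\sum_{w\neq u}d_w(\phi x,\phi y)\leq B_1\ka(r).
\end{equation}

Put $\la=\ka(r)$, and let $v$ be the label of the geodesic. Choose constants $1\ll K_1\ll K_2\ll K_3$, and then $\eta\ll1/K_3$. All points below lie within $O(K_3\la)$ of $B(r)\subset G$ or $B(r')\subset G'$, so all values of $\ka$ which occur are $O(\la)$. By Step 1 it suffices to show that at most one class has $d_u(\phi x,\phi y)>K_2\la$.

Suppose that $u$ and $u'$ both do. By Step 1 they form a branching clique. Let $Z\cong\Z^2$ be generated by their labels. Put $k=\lceil K_1\la\rceil$, and for $a\in\Star(v)\cup\{1\}$ put $x_a=xa^k$ and $y_a=ya^k$. These two points lie on a standard geodesic. Their images differ by at least $K_2\la-O(K_1\la)$ in both $\pi_u$ and $\pi_{u'}$. By (\ref{eqnnear}) and (\ref{eqnintersection}), there is $z_a\in P_u\cap P_{u'}$ within $O(\la)$ of $\phi(x_a)$. Write $z=z_1$. As $z^{-1}z_a$ commutes with $Z$,
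\begin{equation}\label{eqnparallel}
d(zg,z_ag)=d(z,z_a)=O(K_1\la)\qquad\mbox{for all }g\in Z.
\end{equation}

Let $Y$ be the ball of radius $K_3\la$ in $Z$. We claim that there are $g\in Y$ and a class $w\neq v_x$ with $d_w(\phi'z,\phi'(zg))>K_2\la$. If not, Step 1 for $\phi'$ and the branching flat $zZ$ gives
$$
\sum_{w\neq v_x}d_w(\phi'z,\phi'(zg))=O(K_2\la)\qquad\mbox{for all }g\in Y.
$$
The values $\pi_{v_x}(\phi'(zg))$ are covered by $O(K_3)$ intervals of length $\la$. By (\ref{eqnlower}) for $\phi'$, each interval accounts for a subset of $Y$ of diameter $O(K_2\la)$. Hence $K_3^2\la^2\leq|Y|=O(K_3K_2^2\la^2)$, which is false. This proves the claim.

By (\ref{eqnparallel}), $d_w(\phi'z_a,\phi'(z_ag))\geq K_2\la-O(K_1\la)$ for every $a$. So (\ref{eqnnear}) for $\phi'$ shows that $\phi'z_a$, and therefore $x_a$, lies within $O(\la)$ of $P_w$. Suppose that $a_x\notin\Star(w)$ for some $a\in\Star(v)$. Then $\pi_{a_x}$ is constant on $P_w$, so $k=d_{a_x}(x,x_a)=O(\la)$, contrary to the choice of $K_1$. Thus $(\Star v)_x\subset\Star(w)$. By Lemmas \ref{lemcomplement} and \ref{lemsquarefree}(2), $w\in\Ga_x$. Its label then dominates $v$, a contradiction.

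\medskip
{\em Step 3. Definition of $\Phi$.} Fix a large $K$, and let $\eta\ll1/K$. Call $(x,m)$ {\em admissible} if $m$ is an integer with $m\geq K\ka(|x|)$. For such a pair put $r=|x|+m+1$; then $\ka(r)\leq3m/K$. Let $v\in\Ga$. By (\ref{eqnlower}) and (\ref{eqnsteptwo}), there is a class $u$ with
\begin{equation}\label{eqndominant}
d_u(\phi x,\phi(xv^m))\geq\frac m{3L},\qquad\sum_{w\neq u}d_w(\phi x,\phi(xv^m))\leq B_1\ka(r)\leq\frac{3B_1m}K.
\end{equation}
If we replace $m$ by $m+1$, or $x$ by a neighbor in $P_{v_x}$, each $d_w$ changes by $O(m/K)$. So $u$ is unchanged, provided that both pairs are admissible. Since $P_{v_x}$ is connected, and any two neighbors are admissible with the same large $m$, the class $u$ depends only on $v_x$. Call it $\Phi(v_x)$. Taking $m=\lceil K\ka(|x|)\rceil$ in (\ref{eqnnear}) gives
\begin{equation}\label{eqnnearparallel}
d(\phi x,P_{\Phi(v_x)})=O(\ka(|x|)).
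\end{equation}
Define $\Phi'$ from $\phi'$ in the same way.

\medskip
{\em Step 4. $\Phi$ is an isomorphism.} Fix $x$ and let $m\ra\infty$. The points below have norm $O(m)$, so the values of $\ka$ are $O(\eta m)$, and for small $\eta$ all pairs are admissible.

Let $u=\Phi(v_x)$ and $y=xv^m$. Fix a standard geodesic of class $u$ and a point $z$ on it. Let $z'$ be its point with $\pi_u(z')=\pi_u(\phi y)$. By (\ref{eqndominant}), $d(z',\phi y)=O(\eta m)$, and $m/4L\leq d(z,z')\leq2Lm$. Therefore $\phi'z$ and $\phi'z'$ lie within $O(\eta m)$ of $x$ and $y$, and $d_{v_x}(\phi'z,\phi'z')\geq m/2$. By (\ref{eqndominant}) for $\phi'$, every coordinate other than $\Phi'(u)$ contributes $O(\eta m)$. So $\Phi'(u)=v_x$. By symmetry, $\Phi$ and $\Phi'$ are inverse bijections.

Let $v,w$ be adjacent in $\Ga$, and put $u=\Phi(v_x)$, $u'=\Phi(w_x)$ and $y=xv^mw^m$. Then $u\neq u'$. Applying (\ref{eqndominant}) to the segments from $x$ to $xv^m$ and from $xv^m$ to $y$, we find that $d_u(\phi x,\phi y)$ and $d_{u'}(\phi x,\phi y)$ are both at least $m/3L-O(\eta m)$. Both tend to infinity, so $u$ and $u'$ are adjacent by Lemma \ref{lemtwoclasses}. The same holds for $\Phi'$.

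\medskip
{\em Step 5. The map $\psi$.} Proposition \ref{propvertices} shows that $\Ga\cong\Ga'$ and gives a flat-preserving bijection $\psi$. By (\ref{eqnnearparallel}) and (\ref{eqnintersection}), $d(\phi x,\psi x)\leq C\ka(|x|)$ with $C=O(1)$.

Let $\psi_1$ be flat-preserving and satisfy the same bound. For large $m$, (\ref{eqndominant}) gives $d_{\Phi(v_x)}(\psi_1x,\psi_1(xv^m))\geq m/3L-O(\eta m)>0$. So the standard geodesic containing these two points has class $\Phi(v_x)$. Hence $\psi_1(x)\in P_{\Phi(v_x)}$ for all $v$, and $\psi_1=\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlinear}]
After a translation, an $(L,A)$-quasi-isometry is an $(L,\ka)$-equivalence with $\ka$ equal to the constant $3LA+1$. This gives (1).

For (2), change the map and its inverse at the base points and multiply $\ka$ by a constant, so that Definition \ref{defequivalence} holds. Since $\ka$ is concave and sublinear, $r\mapsto\ka(r+r_0)$ is $\eta$-Lipschitz for large $r_0$, and it is $O(\ka(r))$. Apply Theorem \ref{thmequivalence} with this function.
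\end{proof}

\section{Flexibility and the proof of Theorem \ref{thmflexibility}}\label{secflex}

Write the three paths of $\Theta$ as
$$
p,a_1,a_2,q,\qquad p,b_1,b_2,q,\qquad p,t_1,\dots,t_{22},q.
$$
One checks directly that $\Theta$ is atomic. The two short paths form an induced hexagon, so $G(C_6)$ is a retract of $G(\Theta)$, and is undistorted in it. The task is to construct an embedding in the other direction. We use a copy of $\Theta$ which has extra edges, and change the copy whenever an extra edge gets in the way. This idea comes from the construction for cycles in \cite{BBP2}.

\subsection{A model for the hexagon group}
Tessellate the hyperbolic plane by regular right-angled hexagons. Let $W$ be the group generated by the reflections $r_1,\dots,r_6$ in the lines $\ell_1,\dots,\ell_6$ bounding one of them. We identify $W$ with the set of hexagons. Let $\La$ be the infinite graph whose vertices are the lines of the tessellation, two lines being adjacent when they cross. Put $\hat G=G(\La)\rtimes W$, with the generators $\ell_i$ and $r_i$.

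\begin{lemma}\label{lemmodel}
$\hat G$ is bilipschitz equivalent to $G(C_6)$.
\end{lemma}
\begin{proof}
Each line has the form $w\ell_i$ for a unique $i$. The stabilizer of $\ell_i$ in $W$ is $\langle r_{i-1},r_i,r_{i+1}\rangle$, and each crossing pair has the form $\{w\ell_i,w\ell_{i+1}\}$. It follows that $\hat G$ is the graph product over $C_6$ of the groups $\langle\ell_i\rangle\times\langle r_i\rangle\cong\Z\times\Z/2$. Choose a bilipschitz bijection $\Z\times\Z/2\ra\Z$ fixing the identity, and apply it to each syllable of a reduced word (cf.\ \cite{JS}). This gives a bijection $\hat G\ra G(C_6)$. It is Lipschitz in both directions, since right multiplication by a generator affects only one final syllable.
\end{proof}

\subsection{Copies of $\Theta$ in $\La$}
Given a homomorphism $h:\Theta\ra\La$, call a vertex $v$ {\em bad} for $h$ if $h(v)$ crosses $h(w)$ for some $w$ not adjacent to $v$.

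\begin{lemma}\label{lemtiles}
There are a nonempty set $\tiles$ of injective homomorphisms $\Theta\ra\La$, and maps $T_v:\tiles\ra\tiles$ for $v\in\Theta$, such that:
\begin{enumerate}[(1)]
\item $T_vh$ agrees with $h$ on $\Star(v)$, and $v$ is not bad for $T_vh$;
\item $T_vT_w=T_wT_v$ if $v$ and $w$ are adjacent;
\item for each $h\in\tiles$ there is a hexagon $c(h)$ within a uniform distance of all the points $h(v)\cap h(w)$, for adjacent $v,w$.
\end{enumerate}
\end{lemma}
\begin{proof}
We measure the sides of polygons in edges of the tessellation. The four hexagons around a vertex $o$ form a convex right-angled $12$-gon, with side lengths $2,1,1$ repeated four times. Name its sides in cyclic order
$$
q,\ b_2,\ b_1,\ p,\ t_1,\ \dots,\ t_8,
$$
so that the long sides are $q,p,t_3,t_6$. Of the two lines through $o$, let $a_1$ be the one crossing $p$ and $t_6$, and $a_2$ the one crossing $q$ and $t_3$. The lines $p,a_1,a_2,q,b_2,b_1$ bound a hexagon $c_0$.

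Attach a straight row of seven hexagons along the side $t_8$; each hexagon of the row has its two neighbors on opposite sides. The result is a convex right-angled polygon $Q$. The sides $t_7$ and $q$ have been lengthened, and $t_8$ has been replaced by fifteen sides, which we name $t_8,\dots,t_{22}$. The first six and the last six of them have length $2$. In particular $t_3,t_6,t_{17},t_{20}$ all have length $2$. Let $h_0:\Theta\ra\La$ send each vertex to the line of the same name. This is an injective homomorphism.

If two lines of the tessellation meet $Q$ and cross, they cross in $Q$. Otherwise the line of some side of $Q$ would separate their crossing point from the interior of $Q$, and both would be perpendicular to it. So the only extra crossings for $h_0$ are those of $a_1$ with $t_6$ and of $a_2$ with $t_3$.

The graph $\Theta$ has commuting involutions $\mu$ and $\nu$. The first exchanges $a_i$ with $b_i$. The second exchanges $p$ with $q$, $a_1$ with $a_2$, $b_1$ with $b_2$, and $t_j$ with $t_{23-j}$. Let $\tiles$ consist of the maps $h=gh_0\al$, where $g$ is a symmetry of the tessellation and $\al\in\langle\mu,\nu\rangle$. Property (3) holds with $c(h)=gc_0$. Each $h\in\tiles$ has four bad vertices: either $a_1,a_2$ or $b_1,b_2$, and either $t_3,t_6$ or $t_{17},t_{20}$.

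If $v$ is not bad for $h$, put $T_vh=h$. If $v$ is a bad $a_i$ or $b_i$, put $T_vh=\rho h\mu$, where $\rho$ is the reflection of $c(h)$ which preserves the lines $h(p)$ and $h(q)$. This map agrees with $h$ on both short paths. If $v=t_j$ is bad, note that the sides of $gQ$ on $h(t_j)$ and $h(t_{23-j})$ both have length $2$. The symmetries of the tessellation are transitive on oriented edges. So some symmetry $g'$ takes $h(t_{23-j-i})$ to $h(t_{j+i})$ for $i=-1,0,1$. Put $T_vh=g'h\nu$. In each case (1) holds.

The only adjacent pairs of vertices which can both be bad are $a_1,a_2$ and $b_1,b_2$. Since $T_{a_1}=T_{a_2}$ and $T_{b_1}=T_{b_2}$, (2) holds.
\end{proof}

\subsection{The embedding}
Let $x\in G(\Theta)$ have reduced word $v_1^{k_1}\cdots v_m^{k_m}$, with prefixes $1=x_0,\dots,x_m=x$. Define
$$
h^x=T_{v_m}\cdots T_{v_1}h_0\in\tiles,\qquad f(x)=h^{x_0}(v_1)^{k_1}\cdots h^{x_{m-1}}(v_m)^{k_m}\in G(\La).
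$$
By Lemma \ref{lemtiles}(1) and (2), a swap in the word for $x$ leaves $h^x$ unchanged and induces the corresponding swap in the word for $f(x)$. So both are well defined. If $y$ is the shortest element of a coset $x\langle v\rangle$ and $k\neq0$, then $h^{yv^k}=T_vh^y$ and $f(yv^k)=f(y)h^y(v)^k$. Hence for all $x$ and $v$,
\begin{equation}\label{eqnedge}
f(xv)=f(x)\,h^x(v),\qquad h^{xv}=h^x\ \mbox{ on }\Star(v).
\end{equation}

\begin{lemma}\label{lemisometric}
The map $f:G(\Theta)\ra G(\La)$ is an isometric embedding.
\end{lemma}
\begin{proof}
The $i$th and $(i+1)$st syllables of the word for $f(x)$ have labels $h^{x_i}(v_i)$ and $h^{x_i}(v_{i+1})$. The map $h^{x_i}$ is injective, and $v_i$ is not bad for it. So these labels are distinct, and they are adjacent iff $v_i$ and $v_{i+1}$ are. It follows that the images of the reduced words for $x$ are exactly the reduced words for $f(x)$. Reading from the left, the image word determines the original word. Thus $f$ is injective.

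By (\ref{eqnedge}), the formula $\Psi(v_x)=(h^x(v))_{f(x)}$ defines a map of classes, and $f$ sends each standard geodesic of class $u$ isometrically onto one of class $\Psi(u)$. We claim that $\Psi$ is injective. Write $u=v_x$, where $x$ is the shortest element of $P_u$. This means that no reduced word for $x$ ends with a label in $\Star(v)$. A reduced word for $f(x)$ ends with a label $h^x(w)$, where $w$ ends a reduced word for $x$. Then $w\notin\Star(v)$ and $w$ is not bad for $h^x$, so $h^x(w)\notin\Star(h^x(v))$. Thus $f(x)$ is the shortest element of $P_{\Psi(u)}$. So $\Psi(u)$ determines $f(x)$, hence $x$, hence $v$. This proves the claim.

Any two points of $G(\Theta)$ are joined by a geodesic made of standard segments of distinct classes. Its image has the same length and the same property, so it is a geodesic by (\ref{eqndistance}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmflexibility}]
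Define $\hat f:G(\Theta)\ra\hat G$ by $\hat f(x)=(f(x),c(h^x))$. Right multiplication by $r_i$ moves the second coordinate to an adjacent hexagon. Right multiplication by $\ell_i$ multiplies the first coordinate by a line bounding the current hexagon. By Lemma \ref{lemisometric}, $d(\hat fx,\hat fy)\geq d(x,y)$.

To go from $\hat f(x)$ to $\hat f(xv)$, choose a neighbor $w$ of $v$. By (\ref{eqnedge}) and Lemma \ref{lemtiles}(3), the point $h^x(v)\cap h^x(w)$ is uniformly close to both $c(h^x)$ and $c(h^{xv})$. Walk from $c(h^x)$ to a hexagon containing this point, multiply by the line $h^x(v)$, and walk on to $c(h^{xv})$. This takes a bounded number of steps, so $\hat f$ is Lipschitz. By Lemma \ref{lemmodel}, $G(\Theta)$ embeds quasi-isometrically in $G(C_6)$.

Composing with the inclusion $G(C_6)\subset G(\Theta)$ gives a quasi-isometric embedding $\phi$ of $G(\Theta)$ in itself. The map $\Phi$ of Theorem \ref{thmflats} is injective by Lemma \ref{leminjective}, and its values have labels in $C_6$. Suppose that a flat-preserving map $\psi$ were at finite distance from $\phi$. As in the proof of Proposition \ref{propstraighten}, $\Phi$ would map the chamber $\Theta_1$ into the chamber $\Theta_{\psi(1)}$. But $\Theta_1$ has $28$ vertices, and only six vertices of a chamber have labels in $C_6$.
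\end{proof}

\begin{thebibliography}{BBP26a}

\bibitem[BBP26a]{BBP1}
S.~Bader, O.~Bensaid, and H.~Petyt.
Quasiisometric embeddings between right-angled Artin groups: rigidity.
arXiv:2605.12300, 2026.

\bibitem[BBP26b]{BBP2}
S.~Bader, O.~Bensaid, and H.~Petyt.
Quasiisometric embeddings between right-angled Artin groups: flexibility.
arXiv:2605.13314, 2026.

\bibitem[BBP26c]{BBP3}
S.~Bader, O.~Bensaid, and H.~Petyt.
Quasiisometric embeddings of right-angled Artin groups into products.
arXiv:2610.37824, 2026.

\bibitem[BKS08]{BKS}
M.~Bestvina, B.~Kleiner, and M.~Sageev.
The asymptotic geometry of right-angled Artin groups, I.
{\em Geom. Topol.}, 12:1653--1699, 2008.

\bibitem[Bol88]{Bol}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
{\em European J. Combin.}, 9:241--244, 1988.

\bibitem[BST12]{BST}
I.~Benjamini, O.~Schramm, and \'A.~Tim\'ar.
On the separation profile of infinite graphs.
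{\em Groups Geom. Dyn.}, 6:639--658, 2012.

\bibitem[Cor19]{Cor}
Y.~Cornulier.
On sublinear bilipschitz equivalence of groups.
{\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 52:1201--1242, 2019.

\bibitem[CR16]{CR}
M.~Casals-Ruiz.
Embeddability and quasi-isometric classification of partially commutative groups.
{\em Algebr. Geom. Topol.}, 16:597--620, 2016.

\bibitem[Gen26]{Gen}
A.~Genevois.
Polynomial hyperbolicity and products of free groups.
arXiv:2605.20419, 2026.

\bibitem[GH90]{GH}
\'E.~Ghys and P.~de~la Harpe, editors.
{\em Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}.
Birkh\"auser, 1990.

\bibitem[Hag08]{Hag}
F.~Haglund.
Finite index subgroups of graph products.
{\em Geom. Dedicata}, 135:167--209, 2008.

\bibitem[HM95]{HM}
S.~Hermiller and J.~Meier.
Algorithms and geometry for graph products of groups.
{\em J. Algebra}, 171:230--257, 1995.

\bibitem[HN04]{HN}
P.~Hell and J.~Ne\v{s}et\v{r}il.
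{\em Graphs and homomorphisms}.
Oxford University Press, 2004.

\bibitem[HS17]{HS}
D.~Hume and A.~Sisto.
Groups with no coarse embeddings into hyperbolic groups.
arXiv:1702.03789, 2017.

\bibitem[Hua16]{Hua2}
J.~Huang.
Quasi-isometric classification of right-angled Artin groups II: several infinite out cases.
arXiv:1603.02372, 2016.

\bibitem[Hua17]{Hua1}
J.~Huang.
Quasi-isometric classification of right-angled Artin groups I: the finite out case.
{\em Geom. Topol.}, 21:3467--3537, 2017.

\bibitem[J\'S01]{JS}
T.~Januszkiewicz and J.~\'Swi\c{a}tkowski.
Commensurability of graph products.
{\em Algebr. Geom. Topol.}, 1:587--603, 2001.

\bibitem[KK13]{KK}
S.-h. Kim and T.~Koberda.
Embedability between right-angled Artin groups.
{\em Geom. Topol.}, 17:493--530, 2013.

\bibitem[Lau95]{Lau}
M.~R. Laurence.
A generating set for the automorphism group of a graph group.
{\em J. London Math. Soc. (2)}, 52:318--334, 1995.

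\bibitem[Mar18]{Mar}
A.~Margolis.
Quasi-isometry classification of RAAGs that split over cyclic subgroups.
arXiv:1803.05493, 2018.

\bibitem[Rul08]{Rull}
A.~Rull.
{\em Embedding of right-angled Artin and Coxeter groups into products of trees}.
PhD thesis, 2008.

\bibitem[Sag95]{Sag}
M.~Sageev.
Ends of group pairs and non-positively curved cube complexes.
{\em Proc. London Math. Soc. (3)}, 71:585--617, 1995.

\bibitem[Ser89]{Ser}
H.~Servatius.
Automorphisms of graph groups.
{\em J. Algebra}, 126:34--60, 1989.

\bibitem[Wor99]{Wor}
N.~C. Wormald.
Models of random regular graphs.
In {\em Surveys in combinatorics, 1999}, pages 239--298. Cambridge Univ. Press, 1999.

\end{thebibliography}

\end{document}
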